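\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Uniform bounds for primitive prime divisors]{Uniform bounds for primitive prime divisors in arithmetic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

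\begin{abstract}
Let $\varphi$ be a rational function of degree $d>1$ in minimal form over a number field $K$, let $\alpha$ be a wandering point, and let $\beta$ be a non-exceptional point. Assume Vojta's height inequality, a proof of which was recently announced. We show that if the canonical height of $\beta$ is at most that of $\alpha$, then $\varphi^n(\alpha)-\beta$ has a primitive prime divisor for every $n$ beyond a bound depending only on $d$ and $[K:\bQ]$. For arbitrary $\beta$, the number of exceptions grows at most doubly logarithmically in the ratio of the two heights. We prove similar results for primitive divisors of multiplicity one. On the way, we deduce the dynamical Lang conjecture for all rational functions from Vojta's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a rational function of degree $d>1$ over a number field $K$, and let $\alpha,\beta\in\bP^1(K)$. We ask for which $n$ some prime divides $\varphi^n(\alpha)-\beta$ without dividing an earlier term of this sequence. The classical theorems of this kind are uniform. For $a^n-b^n$, Bang \cite{Bang} and Zsigmondy \cite{Z} show that every $n>6$ works over $\bZ$, and Schinzel \cite{Schinzel} gives a bound over number fields that depends only on the degree. In dynamics, Ingram and Silverman \cite{IS} and Faber and Granville \cite{FG} proved that the exceptions are finite in number when $\beta$ is preperiodic. Gratton, Nguyen, and Tucker \cite{GNT} deduced finiteness in general from the $abc$ conjecture, with a bound that depends on $\varphi$, $\alpha$, and $\beta$. Bounds that are uniform in the map have been found for special families, such as the critical orbits of $x^d+c$ over $\bQ$ \cite{DH,Krieger}. The closest result to ours is due to Looper \cite{LooperZ}. Assuming $abc$, she treats the polynomials $(x-\gamma)^d+c$ with $c-\gamma$ integral; when $d=2$ she also assumes a height uniformity conjecture and that $K$ is $\bQ$ or imaginary quadratic. Here we obtain uniform bounds for all rational functions.

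Our diophantine input is Vojta's inequality with truncated counting function \cite{Vojta}, the higher-dimensional form of $abc$, which we state as Hypothesis~\ref{V}. Proofs of both $abc$ and this inequality were announced in late 2026; see \cite[Section 3.1]{PN}, where both are quoted as theorems. We have not checked those proofs, so we carry the inequality as an explicit hypothesis. When $K=\bQ$, we use only the case stated in \cite[Theorem 3.2]{PN}.

For a prime $\fp$ and distinct $x,y\in\bP^1(K)$, let $v_\fp(x,y)\ge0$ be the order to which $x$ and $y$ are congruent modulo $\fp$. Thus $v_\fp(x,0)=\max(v_\fp(x),0)$. We call $\fp$ a {\bf primitive prime factor at $n$} if $\varphi^n(\alpha)\ne\beta$, if $v_\fp(\varphi^n(\alpha),\beta)>0$, and if $v_\fp(\varphi^m(\alpha),\beta)=0$ whenever $0\le m<n$ and $\varphi^m(\alpha)\neq\beta$. It is {\bf square-free} if $v_\fp(\varphi^n(\alpha),\beta)=1$. Let $\cZ$ be the set of $n\ge1$ at which there is no primitive prime factor, and let $\cZ^*$ be the set of $n\ge 1$ at which there is no square-free one.

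A point is {\bf wandering} if its forward orbit is infinite, and {\bf exceptional} if its backward orbit is finite. We call $\varphi$ {\bf minimal} if the norm of its resultant ideal is least among its $\PGL_2(K)$-conjugates. Every map has a minimal conjugate, and monic polynomials with integral coefficients are minimal. Writing $h_\varphi$ for the canonical height and $\log_d^+t=\log_d\max(t,1)$, we put
\[
T=\log_d^+\bigl(h_\varphi(\beta)/h_\varphi(\alpha)\bigr).
\]
This is roughly the time that the orbit of $\alpha$ takes to reach the height of $\beta$.

\begin{theorem}\label{main1}
Assume Hypothesis~\ref{V}. Let $\varphi\in K(x)$ be minimal of degree $d>1$, let $\alpha\in\bP^1(K)$ be wandering, and let $\beta\in\bP^1(K)$ be non-exceptional. There is a constant $C$, depending only on $d$ and $[K:\bQ]$, such that
\begin{equation}\label{bounds}
\cZ\subseteq[1,\;T+\log_d^+T+C]\qquad\text{and}\qquad \#\cZ\le 2\log_d^+T+C.
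\end{equation}
\end{theorem}

Following \cite{GNT}, we call $\varphi$ {\bf dynamically ramified over $\beta$} if only finitely many points of $\bP^1(\Kbar)$ are unramified preimages of $\beta$ under some iterate of $\varphi$.

\begin{theorem}\label{main2}
In the setting of Theorem~\ref{main1}, suppose that $\varphi$ is not dynamically ramified over $\beta$. Then \eqref{bounds} holds for $\cZ^*$, with a constant $C$ depending only on $d$ and $K$.
\end{theorem}

In the cases that have been studied most, $T=0$ and we get a bound of the same form as Schinzel's.

\begin{cor}\label{cor1}
In the setting of Theorem~\ref{main1}, suppose that $\beta=\alpha$, that $\beta$ is preperiodic, or more generally that $h_\varphi(\beta)\le h_\varphi(\alpha)$. Then there is a primitive prime factor at every $n>C(d,[K:\bQ])$.
\end{cor}

For integral orbits of polynomials with integral coefficients, minimality is not needed. In particular we have the following.

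\begin{cor}\label{cor2}
Assume Hypothesis~\ref{V}. For each $d>1$ there is a constant $C(d)$ with the following property. If $f\in\bZ[x]$ has degree $d$, if $0$ is wandering, and if $n>C(d)$, then some prime $p$ divides $f^n(0)$ and none of $f(0),\dots,f^{n-1}(0)$. If $f$ is not dynamically ramified over $0$, we may also require that $p^2\nmid f^n(0)$.
\end{cor}

Remark~\ref{sharp} shows that minimality cannot be dropped in general, that the term $T$ in \eqref{bounds} is sharp, and that $C$ must depend on the field in the ways stated. Theorem~\ref{general} gives a quantitative result for maps that need not be minimal. We have not been able to remove the term $\log_d^+T$, which would bound $\#\cZ$ independently of $\beta$ as well (see Remark~\ref{open}). We do not treat function fields.

The proofs follow the plan of \cite{GNT}: a factor of $\varphi^n(\alpha)-\beta$ has a large radical, and only a small part of that radical can come from earlier terms. Two things are needed to make this uniform. The first is a Roth-$abc$ inequality whose error term is linear in the height of the polynomial. The second is that the orbit of $\alpha$ must outgrow the coefficients of $\varphi$ in a bounded number of steps. This is the dynamical Lang conjecture \cite[Conjecture 4.98]{SilBook}. Looper \cite{LooperUB,LooperLang} derived it for polynomials from a higher-dimensional case of Vojta's conjecture, and Yap \cite{Yap} proved a version for rational functions with a constant depending on the number of bad primes. In Theorem~\ref{lang} we derive it for all rational functions from Hypothesis~\ref{V}.

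Section~\ref{prelim} fixes notation and states the hypothesis. Section~\ref{roth} contains the Roth-$abc$ inequality and Section~\ref{height} the height bound. The main theorems are proved in Section~\ref{main}, and Section~\ref{application} applies them to iterated Galois groups.

\section{Preliminaries}\label{prelim}

We use the following notation:
\begin{itemize}
\item $K$ is a number field of degree at most $D$, and $\delta_K=\log|\Delta_K|/[K:\bQ]$, where $\Delta_K$ is its discriminant;
\item $\fp$ is a finite prime of $K$, with local ring $\fo_\fp\subset K$ and residue field $k_\fp$;
\item $\N_\fp=\log(\#k_\fp)/[K:\bQ]$, and $w(S)=\sum_{\fp\in S}\N_\fp$ is the {\bf weight} of a finite set $S$ of primes;
\item $h$ is the absolute logarithmic height, and the height of a form or of a rational function is the projective height of its vector of coefficients.
\end{itemize}
Implied constants depend only on $d$ and $D$ unless we say otherwise.

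A vector is {\bf normalized} at $\fp$ if its entries lie in $\fo_\fp$ and one of them is a unit. For a nonzero binary form $F$ and a point $x\in\bP^1(K)$, let $v_\fp(F,x)$ be the valuation of $F(x)$ when both $F$ and $x$ are normalized at $\fp$. By Gauss's lemma this is additive in $F$. When $F$ is the linear form vanishing at $y$, it is the number $v_\fp(x,y)$, which is invariant under $\PGL_2(\fo_\fp)$. If $F$ has degree $q$ and $F(x)\ne0$, the product formula gives
\begin{equation}\label{liou}
\sum_\fp v_\fp(F,x)\N_\fp\le q\,h(x)+h(F)+\log(q+1).
\end{equation}
In the same way, if $F$ and $G$ are coprime forms of degrees $q$ and $q'$, then their resultant shows that
\begin{equation}\label{common}
w\bigl(\{\fp : \text{$F,G$ have a common root mod $\fp$}\}\bigr)\le q'h(F)+q\,h(G)+\log(q+q')!.
\end{equation}
We also use the standard estimate $h(FG)=h(F)+h(G)+O(1)$, with a constant depending on the degrees.

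Write $\varphi=[P:Q]$ with $P,Q$ coprime forms of degree $d$, and let $(P_j,Q_j)$ be the $j$-th iterate of the pair $(P,Q)$. Put $\res(\varphi)=\sum_\fp v_\fp(\Res(P,Q))\N_\fp$, where in each term the pair $(P,Q)$ is normalized at $\fp$. Minimality of $\varphi$ means that $\res(\varphi)$ is least in its conjugacy class over $K$. The primes contributing to this sum form the set $S_\varphi$ of primes of {\bf bad reduction}, and
\begin{equation}\label{bad}
w(S_\varphi)\le\res(\varphi)\ll h(\varphi)+1.
\end{equation}
If $\fp\notin S_\varphi$ and $(P,Q)$ is normalized, then each $(P_j,Q_j)$ has unit resultant. It therefore takes normalized vectors to normalized vectors, and $\varphi$ commutes with reduction modulo $\fp$.

\begin{lemma}\label{unique}
Let $\sigma\in\PGL_2(K)$. If $\varphi$ and $\sigma\varphi\sigma^{-1}$ both have good reduction at $\fp$, then $\sigma\in\PGL_2(\fo_\fp)$.
\end{lemma}
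\begin{proof}
By the Smith normal form, we may assume that $\sigma(x)=\pi^ex$ with $\pi$ a uniformizer and $e\ge0$. With $(P,Q)$ normalized, the conjugate is given by the pair $\bigl(\pi^eP(X,\pi^eY),Q(X,\pi^eY)\bigr)$, whose resultant has valuation $ed+ed^2$. One of its two coefficients of $X^d$ has valuation at most $e$. After normalizing, the resultant thus has valuation at least $ed(d+1)-2de=ed(d-1)$. Hence $e=0$.
\end{proof}

The canonical height of Call and Silverman \cite{CS} is invariant under conjugation and is positive exactly at the wandering points. It satisfies
\begin{equation}\label{can}
h_\varphi(\varphi(x))=d\,h_\varphi(x),\qquad |h_\varphi(x)-h(x)|\ll h(\varphi)+1;
\end{equation}
see \cite{HS} for the dependence on $\varphi$. By \cite[Theorem 2]{SilDisc} and the Segre embedding, if $L$ is a field of degree at most $D$ generated by points $z_1,\dots,z_s$ of projective spaces, then
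\begin{equation}\label{disc}
\delta_L\ll h(z_1)+\dots+h(z_s)+1.
\end{equation}

Let $E$ be an effective divisor on a projective variety $X$ over $\bQ$, and fix a model of $X$ over $\bZ$. For $z\in X(K)$ not on $E$, let $N^{(1)}(E,z)$ be the weight of the set of primes of $K$ at which $z$ meets the closure of $E$. A change of model alters this by a bounded amount. The following statement is \cite[Conjecture 2.3]{Vojta}.

\begin{hyp}[Vojta's inequality]\label{V}
Let $X$ be a smooth integral projective variety over $\bQ$ with canonical divisor $K_X$. Let $E$ be a reduced normal crossings divisor and $A$ a big divisor on $X$, and let $\epsilon>0$ and $D\ge1$. There are a proper closed subset $Z\supseteq E$ of $X$ and a constant $C$ such that
\[
h_{K_X+E}(z)\le N^{(1)}(E,z)+\delta_K+\epsilon\,h_A(z)+C
\]
for every number field $K$ of degree at most $D$ and every $z\in X(K)$ not in $Z$.
\end{hyp}

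One usually takes $K=\bQ(z)$ here. This makes no difference, because $N^{(1)}(E,z)+\delta_K$ does not decrease when $K$ is enlarged: a prime of ramification index $e$ divides the relative different to order at least $e-1$. We assume Hypothesis~\ref{V} from now on, and we use it only with $\epsilon=1/4$.

\section{Roth-$abc$ with moving targets}\label{roth}

For a fixed polynomial, an inequality like the one below follows from $abc$ by means of a Belyi map; see \cite{Granville} and \cite[Section 3]{GNT}. We need to control the dependence on the polynomial. The induction on the parameter space used for this is the one by which Ih \cite{Ih} obtains height uniformity from Vojta's conjecture.

\begin{proposition}\label{moving}
Let $q\ge3$. There is a constant $C=C(q,D)$ such that, for every binary form $F$ of degree $q$ over $K$ without repeated factors and every $x\in\bP^1(K)$ with $F(x)\ne0$,
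\begin{equation}\label{mov}
w\bigl(\{\fp: v_\fp(F,x)>0\}\bigr)\ge\left(q-\tfrac94\right)h(x)-\delta_K-C\,(h(F)+1).
\end{equation}
\end{proposition}
\begin{proof}
Regard $F$ as a point of $\bP^q$, and let $U\subset\bP^q$ be the complement of the discriminant locus. By Noetherian induction, it suffices to show that every integral closed subvariety $V\subseteq\bP^q_\bQ$ meeting $U$ has a dense open subset on which \eqref{mov} holds for some $C$. Constants in this proof may depend on $V$.

Choose a form $G$ not vanishing identically on $V$ such that $V^0=V\setminus\{G=0\}$ is smooth and contained in $U$, and such that $K_{V^0}$ and $\mathcal O(1)$ are trivial on $V^0$. The divisor $E^0$ defined by $F(x)=0$ on $Y^0=V^0\times\bP^1$ is \'etale over $V^0$, hence smooth. By resolution of singularities there is a birational morphism $\pi:X\to V\times\bP^1$, an isomorphism over $Y^0$, such that $X$ is smooth and projective and the closure $E$ of $E^0$ in $X$ is smooth. Let $L_1$ and $L_2$ be the pullbacks to $X$ of the hyperplane classes of $V$ and $\bP^1$. Then $A=L_1+L_2$ is big. Let $B$ be the pullback of the divisor of $G$; it is effective with support $X\setminus Y^0$.

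The class $K_X+E-(q-2)L_2$ is trivial on $Y^0$, so it is represented by a divisor $B'$ supported on $B$. For some $m$ the divisor $B'+mB$ is effective, so its height is bounded below on $Y^0$. As $B\sim(\deg G)L_1$, every point $z=(F,x)\in Y^0(K)$ satisfies
\[
h_{K_X+E}(z)\ge(q-2)h(x)-O(h(F)+1).
\]
Also $h_A(z)=h(F)+h(x)+O(1)$. Since $\pi(E)$ lies in the locus $F(x)=0$, the quantity $N^{(1)}(E,z)$ is at most the left side of \eqref{mov} plus $O(1)$. Hypothesis~\ref{V} now gives \eqref{mov} for all $z\in Y^0(K)$ outside a proper closed subset $Z$ of $X$.

The set $\pi(Z)$ lies in the zero locus of a bihomogeneous form $\Phi(F,x)$ that does not vanish identically on $V\times\bP^1$. Shrink $V^0$ so that the binary form $\Phi(F,\cdot)$ is nonzero for every $F\in V^0$. If $z\in Z$, then $x$ is a root of this form, so $h(x)=O(h(F)+1)$. In that case the right side of \eqref{mov} is negative once $C$ is large.
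\end{proof}

\begin{cor}\label{simple}
In the setting of Proposition~\ref{moving}, after enlarging $C$,
\[
w\bigl(\{\fp: v_\fp(F,x)=1\}\bigr)\ge\left(q-\tfrac92\right)h(x)-2\delta_K-C\,(h(F)+1).
\]
\end{cor}
\begin{proof}
The left side is at least $\sum(2-v_\fp(F,x))\N_\fp$, summed over the primes with $v_\fp(F,x)>0$. Apply \eqref{mov} and \eqref{liou}.
\end{proof}

\section{A lower bound for the canonical height}\label{height}

Define
\[
H(\varphi)=1+\min_{\sigma\in\PGL_2(K)}h(\sigma\varphi\sigma^{-1}).
\]
The minimum is attained, by Northcott's theorem.

\begin{theorem}\label{lang}
There is a constant $c=c(d,D)>0$ such that $h_\varphi(\alpha)\ge c\,H(\varphi)$ for every $\varphi\in K(x)$ of degree $d$ and every wandering $\alpha\in\bP^1(K)$.
\end{theorem}

The idea of applying Vojta's conjecture to cross-ratios of small points, which seldom collide at good primes, is due to Looper \cite{LooperUB,LooperLang}. We replace her local analysis of Julia sets by two global lemmas. The first is a variant of the determinant argument of Baker \cite{Baker}.

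\begin{lemma}\label{det}
Let $k\ge1$, $t=d^k$, and $M=t^2$. For any distinct $x_1,\dots,x_M\in\bP^1(K)$,
\[
\sum_{i<j}\ \sum_{\fp\notin S_\varphi}v_\fp(x_i,x_j)\N_\fp\le(t-1)\sum_{i}\bigl(h(x_i)+h(\varphi^k(x_i))\bigr)+\log M!.
\]
\end{lemma}
\begin{proof}
Put $y_i=\varphi^k(x_i)$, and choose coordinate vectors $\mathbf x_i,\mathbf y_i\in K^2$. Let $\Delta$ be the determinant obtained by evaluating the $M$ monomials of bidegree $(t-1,t-1)$ at the $M$ points $(\mathbf x_i,\mathbf y_i)$.

Suppose that $\Delta=0$. Then some nonzero form $\Phi$ of this bidegree vanishes at all of these points. The binary form $\Phi(\mathbf x,P_k(\mathbf x),Q_k(\mathbf x))$ has degree $(t-1)(t+1)=M-1$ and has $M$ distinct zeros, so it is zero. Thus $\Phi$ is divisible by the irreducible equation of the graph of $\varphi^k$. This is impossible, since that equation has degree $t$ in $\mathbf x$. Hence $\Delta\ne0$.

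Let $m_\fp\ge0$ be the valuation of $\Delta$ when all the vectors are normalized at $\fp$. At an archimedean place, $|\Delta|\le M!\prod_i(\|\mathbf x_i\|\,\|\mathbf y_i\|)^{t-1}$ for the sup norm. By the product formula, $\sum m_\fp\N_\fp$ is at most the right side of the asserted inequality.

If $\fp\notin S_\varphi$, we may normalize $(P,Q)$ and the $\mathbf x_i$, and take $\mathbf y_i=(P_k(\mathbf x_i),Q_k(\mathbf x_i))$. The entries of the determinant are then the values at the $\mathbf x_i$ of $M$ binary forms of degree $M-1$ over $\fo_\fp$. So $\Delta$ is an $\fo_\fp$-multiple of the Vandermonde determinant $\prod_{i<j}\det(\mathbf x_i,\mathbf x_j)$, and $m_\fp\ge\sum_{i<j}v_\fp(x_i,x_j)$.
\end{proof}

\begin{lemma}\label{interp}
There is a constant $c_1=c_1(d)$ such that, if $u_0,\dots,u_{2d+1}$ are distinct points with $\varphi(u_j)=u_{j+1}$ for $0\le j\le2d$, then $h(\varphi)+1\le c_1(\max_jh(u_j)+1)$.
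\end{lemma}
\begin{proof}
The condition that $(P'(u_j),Q'(u_j))$ be a multiple of the coordinate vector of $u_{j+1}$ for $0\le j\le2d$ is a system of $2d+1$ linear equations in the $2d+2$ coefficients of a pair of forms $(P',Q')$ of degree $d$. For any solution, $PQ'-P'Q$ has $2d+1$ zeros and so vanishes. Since $P$ and $Q$ are coprime, the solutions are the multiples of $(P,Q)$. Cramer's rule now gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lang}]
Put $H=H(\varphi)$. After conjugating, we may assume that $H=h(\varphi)+1$. If $H$ is bounded in terms of $d$ and $D$, then by Northcott's theorem and \eqref{can} there are only finitely many pairs $(\varphi,\alpha)$ with $h_\varphi(\alpha)\le1$, and the result follows. So we may assume that $H$ is as large as we wish; in particular, $H\ge2c_1$.

We will choose integers $r$ and $k$ depending only on $d$ and $D$. The implied constants below do not depend on $r$ or $k$. Put $t=d^k$, $M=t^2$, and $a_i=\varphi^i(\alpha)$. It suffices to derive a contradiction from the assumption
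\[
d^{M+k}h_\varphi(\alpha)\le H.
\]
By \eqref{can}, this assumption gives $h(a_i)\ll H$ for $0\le i\le M+k$. Replace $K$ by the subfield generated by $\varphi$ and $\alpha$. No conjugate of $\varphi$ over this subfield has smaller height, and now $\delta_K\ll H$ by \eqref{disc}.

For distinct $i,j\in\{0,\dots,M-1\}$, let $I(i,j)=\sum_{\fp\notin S_\varphi}v_\fp(a_i,a_j)\N_\fp$. Lemma~\ref{det} gives $\sum_{i\neq j}I(i,j)\ll t^3H$. Let $i_1,i_2,i_3$ be three indices $i$ for which $\sum_{j\ne i}I(i,j)$ is smallest. Each of these three sums is $O(tH)$. For the remaining indices $j$, put $J(j)=I(i_1,j)+I(i_2,j)+I(i_3,j)$. Then
\begin{equation}\label{few}
\#\{j: J(j)>H/r\}\ll rt.
\end{equation}

Let $\sigma\in\PGL_2(K)$ take $a_{i_1},a_{i_2},a_{i_3}$ to $0,1,\infty$, and put $u_j=\sigma(a_j)$. Let $S$ be the union of $S_\varphi$ and the set of primes at which two of $a_{i_1},a_{i_2},a_{i_3}$ are congruent. We have $\sigma\in\PGL_2(\fo_\fp)$ for $\fp\notin S$. Hence the primes outside $S$ at which $u_j$ reduces to $0$, $1$, or $\infty$ have weight at most $J(j)$. By \eqref{liou} and \eqref{bad},
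\[
w(S)+\delta_K\le c_2H
\]
for some $c_2=c_2(d,D)$. Fix $r$ so that $3r/(8c_1)\ge c_2+2$.

Apply Hypothesis~\ref{V} to $X=(\bP^1)^r$, with $E$ the sum of the pullbacks of $(0)+(1)+(\infty)$ under the $r$ projections and $A=K_X+E$. We obtain a constant $C_r$ and a nonzero polynomial $\Psi$ in $r$ variables, depending only on $r$ and $D$, such that
\begin{equation}\label{prod}
\tfrac34\sum_{l=1}^rh(z_l)\le w\bigl(\{\fp:\text{some $z_l$ reduces to $0$, $1$, or $\infty$}\}\bigr)+\delta_K+C_r
\end{equation}
whenever $z_1,\dots,z_r\in K\setminus\{0,1\}$ and $\Psi(z_1,\dots,z_r)\ne0$.

The points $u_j$ form an orbit of $\sigma\varphi\sigma^{-1}$, and $h(\sigma\varphi\sigma^{-1})+1\ge H$. By Lemma~\ref{interp}, every block of $2d+2$ consecutive indices contains a $j$ with $h(u_j)\ge H/c_1-1\ge H/(2c_1)$. There are thus at least $\lfloor t^2/(2d+2)\rfloor$ such $j<M$, and none of them is $i_1$, $i_2$, or $i_3$. In view of \eqref{few}, we can fix $k$ so large that the set
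\[
W=\{u_j: j<M,\ h(u_j)\ge H/(2c_1),\ J(j)\le H/r\}
\]
has more than $\deg\Psi$ elements. Then $\Psi$ does not vanish on all of $W^r$. Applying \eqref{prod} to a point of $W^r$ at which $\Psi\ne0$ gives
\[
(c_2+2)H\le\frac{3r}{8c_1}H\le w(S)+r\cdot\frac Hr+\delta_K+C_r\le(c_2+1)H+C_r.
\]
Hence $H\le C_r$, which is a contradiction for large $H$.
\end{proof}

\begin{cor}\label{badsmall}
Let $\alpha\in\bP^1(K)$ be wandering. Suppose either that $\varphi$ is minimal, or that $\varphi$ is a polynomial whose coefficients are algebraic integers and $\alpha$ is an algebraic integer. Then $w(S_\varphi)\ll h_\varphi(\alpha)$.
\end{cor}
\begin{proof}
Let $\psi=\sigma\varphi\sigma^{-1}$ be a conjugate of least height, so that $h(\psi)+1\ll h_\varphi(\alpha)$. If $\varphi$ is minimal, then $w(S_\varphi)\le\res(\varphi)\le\res(\psi)\ll h_\varphi(\alpha)$ by \eqref{bad}.

In the second case, $S_\varphi$ is the set of primes dividing the leading coefficient $b$ of $\varphi$. Put $\tau(x)=(x-\alpha)/(\varphi(\alpha)-\alpha)$ and $g=\tau\varphi\tau^{-1}$. The map $\tau\sigma^{-1}$ takes $\sigma(\alpha)$, $\sigma(\varphi(\alpha))$, $\sigma(\infty)$ to $0,1,\infty$. These three points have height $O(h_\varphi(\alpha))$ by \eqref{can}, because $\sigma(\infty)$ is fixed by $\psi$. Hence $h(\tau\sigma^{-1})\ll h_\varphi(\alpha)$, and so $h(g)\ll h_\varphi(\alpha)$. The leading coefficient of the polynomial $g$ is $b(\varphi(\alpha)-\alpha)^{d-1}$, which is divisible by every prime of $S_\varphi$. Therefore $w(S_\varphi)\le h(g)$.
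\end{proof}

\section{Proofs of main theorems}\label{main}

Throughout this section $\alpha$ is wandering, $\beta$ is non-exceptional, and $a_n=\varphi^n(\alpha)$. We first find enough preimages of $\beta$ at a level that does not depend on $\varphi$. Let $\Gamma_i$ be the set of $\gamma\in\bP^1(\Kbar)$ such that $\varphi^i(\gamma)=\beta$ and $\varphi^j(\gamma)\ne\beta$ for $0\le j<i$. Let $\Gamma_i^*$ be the set of points of $\Gamma_i$ at which $\varphi^i$ is unramified.

\begin{lemma}\label{pre}
The set $\Gamma_{10}$ contains at least five non-periodic points. So does $\Gamma_{10}^*$ if $\varphi$ is not dynamically ramified over $\beta$.
\end{lemma}
\begin{proof}
The sets $\Gamma_i$ are finite and disjoint. We obtain $\Gamma_{i+1}$ from $\varphi^{-1}(\Gamma_i)$ by deleting $\beta$, and $\Gamma^*_{i+1}$ from $\varphi^{-1}(\Gamma^*_i)$ by deleting $\beta$ and the critical points. Let $s_i$ be $\#\Gamma_i$ in the first case and $\#\Gamma_i^*$ in the second. By hypothesis $\sum s_i=\infty$, so $s_i\ge1$ for all $i$.

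Write $s_{i+1}=ds_i-\rho_i$. A critical point of index $e$ contributes to at most one $\rho_i$, and it contributes at most $e\le2(e-1)$. If $\beta$ is not critical, it contributes at most $1$ in all. So $\sum\rho_i\le4(d-1)+1$ by Riemann--Hurwitz. Since $s_{i+1}-s_i\ge d-1-\rho_i$ and $s_0=1$, we get $s_{10}\ge6(d-1)\ge6$. At most one point of $\Gamma_{10}$ is periodic, because $\varphi$ is injective on periodic points.
\end{proof}

The next proposition is used when $a_n$ is much higher than $\beta$. The treatment of the non-primitive primes is that of \cite[Proposition 5.1]{GNT}, with the constants made uniform; see \cite{Portraits} for a similar refinement over function fields.

\begin{proposition}\label{high}
Put $\lambda=h(\varphi)+1+h_\varphi(\alpha)+h_\varphi(\beta)$. For $n\ge10$, the primitive prime factors at $n$ have weight at least
\[
\tfrac14d^{\,n-10}h_\varphi(\alpha)-2\delta_K-O(n\lambda).
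\]
If $\varphi$ is not dynamically ramified over $\beta$, the same is true of the square-free primitive prime factors at $n$.
\end{proposition}
\begin{proof}
If $a_n=\beta$, then $d^nh_\varphi(\alpha)\le\lambda$ and there is nothing to prove. So assume $a_n\ne\beta$. Write $\beta=[\beta_0:\beta_1]$ and $G_j=\beta_1P_j-\beta_0Q_j$. For $\fp\notin S_\varphi$ we have $v_\fp(\varphi^j(x),\beta)=v_\fp(G_j,x)$, and $h(G_j)\ll\lambda$ for $j\le10$.

Let $F$ be a form without repeated factors whose roots are the non-periodic points of $\Gamma_{10}$, or of $\Gamma_{10}^*$ for the second assertion. These sets are Galois stable, so we may take $F$ over $K$. Its degree lies between $5$ and $d^{10}$ by Lemma~\ref{pre}. It divides $G_{10}$, so $h(F)\ll\lambda$. Put $x=a_{n-10}$ and $\Sigma=\{\fp\notin S_\varphi:v_\fp(F,x)=1\}$. Corollary~\ref{simple}, \eqref{bad}, and \eqref{can} give
\begin{equation}\label{many}
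w(\Sigma)\ge\tfrac12d^{\,n-10}h_\varphi(\alpha)-2\delta_K-O(\lambda).
\end{equation}
Every $\fp\in\Sigma$ has $v_\fp(a_n,\beta)>0$. In the second case $F$ and $G_{10}/F$ are coprime. By \eqref{common}, we then have $v_\fp(a_n,\beta)=1$ for all $\fp\in\Sigma$ outside a set of weight $O(\lambda)$.

It remains to bound the weight of the primes $\fp\in\Sigma$ for which there is an $m<n$ with $a_m\ne\beta$ and $a_m\equiv\beta\pmod\fp$. There are three ranges for $m$.

If $m=n-10+j$ with $0\le j<10$, then $x$ is a common root of $F$ and $G_j$ modulo $\fp$. These forms are coprime by the definition of $\Gamma_{10}$. By \eqref{common}, such primes have weight $O(\lambda)$.

If $m=n-10-j$ with $j\in\{1,2\}$, then $x\equiv\varphi^j(\beta)\pmod\fp$, so $v_\fp(F,\varphi^j(\beta))>0$. Now $\varphi^j(\beta)$ is not a root of $F$, since otherwise $\varphi^{j+10}(\beta)=\beta$ and this root would be periodic. By \eqref{liou}, such primes have weight $O(\lambda)$.

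Finally, by \eqref{liou} and \eqref{can}, the primes arising from $m\le n-13$ have weight at most
\begin{equation}\label{early}
\sum_{m=0}^{n-13}\bigl(h(a_m)+h(\beta)+\log2\bigr)\le d^{\,n-12}h_\varphi(\alpha)+O(n\lambda).
\end{equation}
Since $d^{\,n-12}\le\frac14d^{\,n-10}$, subtracting these bounds from \eqref{many} finishes the proof.
\end{proof}

When $\beta$ is much higher than $a_n$, we exchange the roles of the two points.

\begin{proposition}\label{low}
Let $q\ge5$, let $1\le n_1<\dots<n_q=n$, and suppose that $a_{n_j}\ne\beta$ for all $j$. The primes that are square-free primitive prime factors at one of $n_1,\dots,n_q$ have weight at least
\[
\left(q-\tfrac92\right)h_\varphi(\beta)-2\delta_K-O_q\bigl(n\,(d^nh_\varphi(\alpha)+h(\varphi)+1)\bigr).
\]
\end{proposition}
\begin{proof}
Put $\mu=d^nh_\varphi(\alpha)+h(\varphi)+1$, so that $h(a_m)\ll\mu$ for $m\le n$. Apply Corollary~\ref{simple} to $x=\beta$ and the form $F$ with roots $a_{n_1},\dots,a_{n_q}$, which has height $O_q(\mu)$. If $v_\fp(F,\beta)=1$, then $v_\fp(a_{n_j},\beta)=1$ for some $j$. If this $\fp$ is not primitive at $n_j$, then $a_{n_j}\equiv a_m\pmod\fp$ for some $m<n_j$. There are at most $qn$ pairs $(j,m)$, and by \eqref{liou} each accounts for primes of weight $O(\mu)$.
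\end{proof}

We can now prove a statement that applies to every map, minimal or not.

\begin{theorem}\label{general}
Let $S$ be a finite set of primes of $K$ containing $S_\varphi$.
\begin{enumerate}
\item There are constants $c,C>0$, depending only on $d$ and $D$, such that for $n>T+\log_d^+T+C$ the primitive prime factors at $n$ outside $S$ have weight at least $c\,h_\varphi(a_n)-w(S)$.
\item If $w(S)\le\kappa\,h_\varphi(\alpha)$, then the set of $n\ge1$ having no primitive prime factor outside $S$ satisfies \eqref{bounds}, with $C$ depending only on $d$, $D$, and $\kappa$.
\end{enumerate}
If $\varphi$ is not dynamically ramified over $\beta$, then both statements hold for square-free primitive prime factors, with constants that may also depend on $K$.
\end{theorem}
\begin{proof}
Let $\psi=\sigma\varphi\sigma^{-1}$ be a conjugate over $K$ of least height, and put $\alpha'=\sigma(\alpha)$ and $\beta'=\sigma(\beta)$. By Theorem~\ref{lang},
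\begin{equation}\label{small}
h(\psi)+1\ll h_\varphi(\alpha).
\end{equation}
Let $K_0$ be the subfield of $K$ generated by $\psi$, $\alpha'$, and $\beta'$. In the square-free case take $K_0=K$ instead, and let all constants depend on $K$. In either case, \eqref{can}, \eqref{disc}, and \eqref{small} show that
\begin{equation}\label{c3}
\delta_{K_0}\le c_3\bigl(h_\varphi(\alpha)+h_\varphi(\beta)\bigr)
\end{equation}
for a constant $c_3$.

Suppose we have a set of primes of $K_0$, of weight $\omega$, that are primitive for $(\psi,\alpha',\beta')$ at certain indices. The primes of $K$ above them are primitive at the same indices and have weight at least $\omega/D$. By Lemma~\ref{unique}, those outside $S\cup S_\psi$ are also primitive for $(\varphi,\alpha,\beta)$, with the same multiplicities. By \eqref{bad} and \eqref{small}, these last primes have weight at least
\begin{equation}\label{transfer}
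\omega/D-w(S)-O(h_\varphi(\alpha)).
\end{equation}

To prove (1), apply Proposition~\ref{high} to $(\psi,\alpha',\beta')$ over $K_0$. Both $\lambda$ and $\delta_{K_0}$ are $O(d^Th_\varphi(\alpha))$. By \eqref{transfer}, the primitive prime factors at $n\ge10$ outside $S$ have weight at least
\[
\Bigl(\frac{d^{\,n-10}}{4D}-O(nd^T)\Bigr)h_\varphi(\alpha)-w(S).
\]
Write $n=T+\log_d^+T+s$ with $s>0$. Then $d^{\,n-T}=\max(1,T)\,d^s$ and $n\le\max(1,T)(2+s)$, so $nd^T\le(2+s)d^{-s}d^n$. For $s$ larger than a constant, we obtain (1) with $c=d^{-10}/(8D)$.

The first bound in (2) follows from (1) on increasing $C$ so that $c\,d^C>\kappa$. For the second, fix an integer $q\ge4c_3+11/2$, and consider indices
\[
1\le n_1<\dots<n_q=n<T-\log_d^+T-C.
\]
Here $T>1$, so $h_\varphi(\beta)=d^Th_\varphi(\alpha)$ and no $a_{n_j}$ equals $\beta$. Moreover $2\delta_{K_0}\le4c_3h_\varphi(\beta)$ by \eqref{c3}, and
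\[
h_\varphi(\alpha)\le nd^nh_\varphi(\alpha)\le d^{-C}h_\varphi(\beta).
\]
Apply Proposition~\ref{low} to $(\psi,\alpha',\beta')$ over $K_0$, and use \eqref{small} and \eqref{transfer}. The primes outside $S$ that are primitive at one of the $n_j$ (and square-free, when $K_0=K$) have weight at least
\[
\bigl(1/D-O((1+\kappa)d^{-C})\bigr)h_\varphi(\beta),
\]
which is positive for large $C$. Hence fewer than $q$ indices below $T-\log_d^+T-C$ are exceptions. All other exceptions satisfy $|n-T|\le\log_d^+T+C$, so there are at most $2\log_d^+T+2C+q$ exceptions in all.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{main1} and \ref{main2} and Corollaries~\ref{cor1} and \ref{cor2}]
By Corollary~\ref{badsmall}, we may apply Theorem~\ref{general}(2) with $S=S_\varphi$ and with $\kappa$ depending only on $d$ and $D$. In the two corollaries $T=0$. In Corollary~\ref{cor2} we take $\alpha=\beta=0$, noting that a wandering point is never exceptional.
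\end{proof}

\begin{remark}\label{sharp}
Let $f(x)=x^2+1$, let $\alpha=0$, and let $m$ be large.
\begin{enumerate}
\item For $\beta=f^m(0)+1$ we have $m\in\cZ$ and $T=m+o(1)$. So the term $T$ in \eqref{bounds} cannot be improved.
\item Put $B=f(0)\cdots f^m(0)$ and $\varphi(x)=f(Bx)/B$. Then $1/\varphi^n(0)\in\bZ$ for $1\le n\le m$, so $\{1,\dots,m\}\subseteq\cZ$ for $\beta=0$. Thus minimality cannot be dropped.
\item If $K$ is a quadratic field ramified at every prime dividing $B$, then $\{1,\dots,m\}\subseteq\cZ^*$ for $f$ and $\beta=0$. So the constant in Theorem~\ref{main2} must depend on more than the degree of $K$.
\end{enumerate}
The constant in Theorem~\ref{main1} must depend on $[K:\bQ]$. Indeed, for $\varphi(x)=x^2$, $\alpha=2^{1/2^m}$, and $\beta=1$, the numbers $\varphi^n(\alpha)-1$ are units for $n\le m$. Finally, if $\beta$ were exceptional, a prime of good reduction dividing the $n$-th term would divide the $(n-2)$-nd term as well.
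\end{remark}

\begin{remark}\label{open}
The term $\log_d^+T$ appears because we count each earlier term separately, as in \eqref{early}. When $n$ is close to $T$, there are about $T$ earlier terms, each about as high as $\beta$. To remove it one would need to bound the common factors of the $n$-th term with all of these at once. We do not know how to deduce such a bound from Hypothesis~\ref{V}, whose constants depend on the number of points involved.
\end{remark}

\begin{remark}\label{abconly}
Part of the argument needs only the case $X=\bP^1$ of Hypothesis~\ref{V}, which is $abc$ for points of bounded degree. In the proof of Proposition~\ref{high}, let $K$ be generated by $\varphi$, $\alpha$, and $\beta$, and let $\sigma$ take three roots of $F$ to $0,1,\infty$. The field $L$ generated over $K$ by these roots has bounded degree, and $\delta_L\ll\lambda$. Applying $abc$ to $\sigma(x)\in\bP^1(L)$ shows that the primes with $v_\fp(F,x)>0$ have weight at least $\frac34h(x)-O(\lambda)$. This can replace \eqref{many} in the proof of the first assertion. So $abc$ in bounded degree gives, for every $\varphi$,
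\[
\cZ\subseteq[1,\;T'+\log_d^+T'+C(d,D)],\qquad T'=\log_d^+\frac{h(\varphi)+1+h_\varphi(\beta)}{h_\varphi(\alpha)}.
\]
\end{remark}

\section{An application to iterated Galois groups}\label{application}

Let $f(x)=x^2+a$ with $a\in K$, let $\beta\in K$, and let $\Omega_n$ be the splitting field of $f^n(x)-\beta$ over $K$. We have $[\Omega_n:\Omega_{n-1}]\le2^{2^{n-1}}$, and we call level $n$ {\bf maximal} if equality holds. For integers $a\neq-2$ with $-a$ not a square and $\beta=0$, it is shown in \cite[Section 6]{GNT} that $abc$ implies maximality at almost all levels. Looper \cite{LooperZ} obtains a conditional uniform version over $\bQ$ and over imaginary quadratic fields. We can treat every number field and every base point. Let $T$ be defined as before, with $\varphi=f$ and $\alpha=0$.

\begin{proposition}
Assume Hypothesis~\ref{V}. Suppose that $0$ is wandering for $f$ and that $f^n(x)-\beta$ is irreducible over $K$ for all $n$. There is a constant $C=C(K)$ such that at most $2\log_2^+T+C$ levels are not maximal, and every level $n>T+\log_2^+T+C$ is maximal.
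\end{proposition}
\begin{proof}
The polynomials $f^n(x)-\beta$ are separable. So $f$ is not dynamically ramified over $\beta$, and $f^m(0)\ne\beta$ for $m\ge1$. Let $S$ consist of the primes above $2$ and the primes with $v_\fp(a)<0$. At the latter, $v_\fp(f^n(0))=2^{n-1}v_\fp(a)$, so they have weight at most $2h_f(0)$. Since $h_f(0)\gg1$ by Theorem~\ref{lang}, we get $w(S)\ll h_f(0)$. By Theorem~\ref{general}(2), it suffices to show that level $n\ge2$ is maximal if there is a square-free primitive prime factor $\fp\notin S$ at $n$.

For such a prime, $\beta$ is $\fp$-integral and $v_\fp(f^n(0)-\beta)=1$. None of the finite critical values $f(0),\dots,f^{n-1}(0)$ of $f^{n-1}$ is congruent to $\beta$, so $f^{n-1}(x)-\beta$ is separable modulo $\fp$. Thus $\fp$ is unramified in $\Omega_{n-1}$, and $f^n(0)-\beta$ is not a square in $\Omega_{n-1}$.

We finish with an argument of Stoll \cite[Lemma 1.6]{Stoll}. The field $\Omega_n$ is generated over $\Omega_{n-1}$ by the square roots of the numbers $\gamma-a$, where $\gamma$ runs over the roots of $f^{n-1}(x)-\beta$. The relations among these numbers modulo squares form a submodule of the permutation module over $\mathbb F_2$ of the transitive $2$-group $\Gal(\Omega_{n-1}/K)$. If this submodule were nonzero, it would contain a nonzero fixed vector, and then $\prod_\gamma(\gamma-a)=f^n(0)-\beta$ would be a square. So there are no relations, and level $n$ is maximal.
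\end{proof}

In particular, when $\beta=0$, the image of $\Gal(\Kbar/K)$ in the automorphism group of the tree of preimages has index bounded in terms of $K$ alone.

\end{document}
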